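\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fhg}{\hat{\mathfrak g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\str}{str}

\begin{document}
\setcounter{section}{-1}

\title{A short proof of the simplicity criterion for vacuum modules}
\author{Claude}
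\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gorelik--Kac criterion for irreducibility of the
vacuum module over an affine Lie algebra. The determinant formula and the
Jantzen filtration are replaced by a single module with a monomial basis.
The same argument gives the criterion for affine Lie superalgebras, including
the theorem of Hoyt and Reif.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\fg$ be a simple finite-dimensional complex Lie algebra, or one of the
simple Lie superalgebras $\fsl(m,l)$ ($m>l\geq 1$), $\psl(l,l)$ ($l\geq 2$),
$\osp(m,2l)$ ($m,l\geq 1$), $D(2,1,a)$, $F(4)$, $G(3)$. Fix a non-degenerate
even invariant form $(.|.)$ on $\fg$. The affinization
$\fhg=\fg[t,t^{-1}]\oplus\CC K$ has central element $K$ and bracket
$$[at^m,bt^n]=[a,b]t^{m+n}+m\delta_{m,-n}(a|b)K.$$
This paper concerns the irreducibility of the \emph{vacuum module}
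$$V^k=\Ind_{\fg[t]+\CC K}^{\fhg}\CC,$$
where $\fg[t]$ acts on $\CC$ by zero and $K$ by $k\in\CC$.

\subsection{}
Let $2h^\vee$ be the scalar by which the Casimir element of $\fg$ acts on $\fg$.
Put
$$\kappa:=k+h^\vee,\qquad k_\alpha:=\frac{\kappa}{(\alpha|\alpha)}
\quad\text{for a non-isotropic root }\alpha.$$
Rescaling the form and the level simultaneously does not change $k_\alpha$.
Our main purpose is to give a simple proof of the following result of Gorelik
and Kac \cite[Thm.~0.2.1]{GK}.

\begin{thm}\label{thmLie}
Let $\fg$ be a simple Lie algebra and $\alpha$ a short root. Then $V^k$ is
reducible if and only if
$k_\alpha\in\QQ_{\geq 0}\setminus\{\frac12,\frac14,\frac16,\dots\}$.
\end{thm}

If long roots have square length $2$, then $2k_\alpha=r^\vee(k+h^\vee)$, where
$r^\vee$ is the lacing number. The method also yields the two companion theorems
for superalgebras.

\begin{thm}\label{thmosp}
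Let $\fg=\osp(1,2l)$ and let $\alpha$ be an odd root. Then $V^k$ is reducible
if and only if $k_\alpha\in\QQ_{\geq 0}\setminus\{1,\frac13,\frac15,\dots\}$.
\end{thm}

\begin{thm}\label{thmdef}
Let $\fg$ have non-zero defect, that is, have an isotropic root. Then $V^k$ is
reducible if and only if $k_\alpha\in\QQ_{\geq 0}$ for at least one even root
$\alpha$. The same holds for $\fg=\fgl(l,l)$, $l\geq 2$, with $h^\vee=0$.
\end{thm}

Theorem~\ref{thmosp} is \cite[Thm.~0.2.2]{GK}. Theorem~\ref{thmdef} was
conjectured in \cite{GK} and proved there for defect one and for $\fgl(2,2)$.
Hoyt and Reif \cite{HR} completed the proof.

\subsection{}
The proofs in \cite{GK} start from a formula for the Shapovalov determinant of a
generalized Verma module. This formula is obtained from the Jantzen filtration
and the sum formula at generic points of hyperplanes. Its exponents are then
rewritten by a denominator identity and analysed in terms of Weyl group orbits,
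for superalgebras one family at a time. The paper \cite{HR} and the recent work
on singular vectors \cite{JS,JW} rest on the same formula. We know of no other
proof of Theorem~\ref{thmLie}.

Here we let $K$ be an indeterminate and consider the cokernel $C$ of the
canonical map from the induced module to the coinduced one. The eigenvalues of
$K$ on $C$ are exactly the reducible levels, and $C$ has an explicit monomial
basis. Its character gives a criterion in terms of lines through a point $\nu$
and the sphere $(\xi|\xi)=(\rho|\rho)$. If the line in the direction of a root
$\gamma$ meets the sphere at $\nu-r\gamma$ and $\nu-r'\gamma$, then
$rr'(\gamma|\gamma)$ is the power of $\nu$ with respect to the sphere. The
theorem thus becomes a question about which of $r,r'$ divides a given integer.

No determinant, Jantzen filtration or denominator identity enters the proof of
Theorem~\ref{thmLie}, which is complete at the end of Section~\ref{secLie}.
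For non-zero defect, reducibility is proved by one argument for all $\fg$.

\subsection{}
Several ideas are borrowed. Combining the top-degree part of the Shapovalov form
with the Casimir operator is the method of Shapovalov, Jantzen and Kac--Kazhdan
\cite{Sh,Jan,KK}. The description of the form as a map from an induced to a
coinduced module appears in \cite{G}. The criterion of
Proposition~\ref{crit} is equivalent to the non-vanishing of the series $M_b$ of
\cite{GK}. Cancellation by reflections and the use of large multiples of a root
occur in \cite[\S6]{GK}; see also \cite{JW}. Formula (\ref{sphere}) is in
\cite{HR}, and Lemma~\ref{oneline} adapts an estimate made there for the highest
root. What we add is the module $C$ with its basis, which makes the determinant
formula unnecessary, and the uniform treatment of the cancellations, notably
Lemma~\ref{asym}. No result of these papers is assumed.

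\section{Preliminaries}

\subsection{Notation}
Let $\Delta=\Delta_0\cup\Delta_1$ be the set of even and odd roots of $\fg$, and
$Q$ the root lattice. Let $\sgn:Q\to\{\pm1\}$ be the homomorphism equal to $1$ on
$\Delta_0$ and to $-1$ on $\Delta_1$. For a Lie algebra $\Delta_1=\emptyset$ and
$\sgn=1$. Choose positive roots $\Delta^+$. They span a monoid $Q^+$, which
defines a partial order on weights. Set
$2\rho:=\sum_{\gamma\in\Delta^+}\sgn(\gamma)\gamma$ and
$$D:=e^{\rho}\prod_{\gamma\in\Delta^+}(1-e^{-\gamma})^{\sgn(\gamma)}
=\sum_{\xi\in\rho-Q^+}d(\xi)e^{\xi}.$$
We write $\supp D$ for the set of $\xi$ with $d(\xi)\neq0$.

For $\psl(l,l)$ we use the roots of $\fgl(l,l)$, so that root spaces are always
one-dimensional. (A $Q$-graded $\psl(l,l)$-module is a $\fgl(l,l)$-module on
which the two Casimir elements agree.) The algebra $\fgl(l,l)$ itself is treated
in~\ref{gl}.

Put $\fhg_\pm:=t^{\pm1}\fg[t^{\pm1}]$. Our $\fhg$-modules are graded by a
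\emph{weight} in $Q$ and a \emph{degree} in $\ZZ_{\geq0}$, with $\fg_\gamma t^m$
of weight $\gamma$ and degree $-m$. The weight determines the parity and the
action of the Cartan subalgebra. When the graded components are
finite-dimensional, we set
$\sch M:=\sum_{\lambda,n}\sgn(\lambda)\dim M_{\lambda,n}\,e^\lambda x^n$.
For example,
$$P:=\sch V^k=\prod_{m\geq1}\ \prod_{\gamma\in\Delta\cup\{0\}}
(1-e^\gamma x^m)^{-\sgn(\gamma)\dim\fg_\gamma}.$$

\subsection{Casimir operator}
Take bases of $\fg$ with $(a^i|a_j)=\delta_{ij}$. We use two standard facts about
the Sugawara construction (see \cite[\S12.8]{Kbook}, \cite[\S5.7]{Kv}). First,
the operator
$$\Omega:=\sum_i a_ia^i+2\sum_{m\geq1}\sum_i(a_it^{-m})(a^it^m)
-2(K+h^\vee)\deg$$
commutes with $\fhg$ on every graded module. Second, for $\kappa=0$ the non-zero
vector $\sum_i(a_it^{-1})(a^it^{-1})1\in V^k$ is killed by $\fg[t]$, so $V^k$ is
reducible. This settles all three theorems for $\kappa=0$.

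On a highest weight vector of weight $\lambda$, degree $n$ and level $k$, the
operator $\Omega$ acts by $(\lambda+2\rho|\lambda)-2\kappa n$. This scalar
vanishes if and only if $(\lambda+\rho,n)$ lies in
$$X_k:=\{(\nu,n)\in(\rho+Q)\times\ZZ_{\geq0}\ :\
(\nu|\nu)-(\rho|\rho)=2\kappa n\}.$$

Let $\cO_k$ be the class of graded modules with finite-dimensional components
$M_{\lambda,n}$, whose weights in each degree lie in finitely many sets
$\mu-Q^+$, and on which $\Omega=0$ and $K-k$ is locally nilpotent. The next
lemma is standard; cf.\ \cite[\S\S9.7, 9.8]{Kbook}.

\begin{lem}\label{cas}
For $M\in\cO_k$, the series $D\,P^{-1}\sch M$ contains only monomials $e^\nu x^n$
with $(\nu,n)\in X_k$.
\end{lem}

\begin{proof}
The series $\sch M$ is a locally finite sum of supercharacters of irreducible
subquotients. These are highest weight modules in $\cO_k$. Apply this also to
the Verma modules in $\cO_k$ and invert the resulting unitriangular system.
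We find that $\sch M$ is a locally finite combination of supercharacters of Verma
modules in $\cO_k$. The latter are $\pm e^\nu x^nP/D$ with $(\nu,n)\in X_k$.
\end{proof}

Taking $M=V^k$ shows that $\supp D$ lies on a sphere:
\begin{equation}\label{sphere}
d(\xi)\neq0\ \Longrightarrow\ (\xi|\xi)=(\rho|\rho).
\end{equation}

\subsection{Power of a point}\label{chord}
Let $\gamma$ be a non-isotropic root and $s_\gamma$ its reflection, and put
$\langle\mu,\gamma^\vee\rangle:=2(\mu|\gamma)/(\gamma|\gamma)$. Suppose that
$\xi=\nu-r\gamma$ lies on the sphere. Then the line $\nu-\CC\gamma$ meets the
sphere only in $\xi$ and
$$s_\gamma\xi=\nu-r'\gamma,\qquad\text{where } r':=r+\langle\xi,\gamma^\vee\rangle.$$
Expanding $(\xi+r\gamma|\xi+r\gamma)$ gives
$(\nu|\nu)-(\rho|\rho)=rr'(\gamma|\gamma)$. Hence
\begin{equation}\label{power}
(\nu,n)\in X_k\ \Longleftrightarrow\ rr'=2k_\gamma n.
\end{equation}

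\section{Cokernel of the Shapovalov map}

\subsection{Monomial basis}
Let $V:=\Ind_{\fg[t]}^{\fhg}\CC=\cU(\fhg_-)\otimes\CC[K]$, so that
$V^k=V/(K-k)V$. Let $\pi:V\to\CC[K]$ be the projection to degree zero.

Let $V'$ be the span of the homogeneous $\CC[K]$-linear maps
$\varphi:\cU(\fhg)\to\CC[K]$ vanishing on $\fg[t^{-1}]\,\cU(\fhg)$. It is a graded
$\fhg$-module under $(a\varphi)(u):=\varphi(ua)$. The \emph{Shapovalov map}
$$S:V\to V',\qquad S(w)(u):=\pi(uw),$$
is a homomorphism of graded modules. Set $C:=V'/S(V)$.

Choose homogeneous bases $\{u_i\}$ of $\fhg_-$ and $\{v_i\}$ of $\fhg_+$ such
that the coefficient of $K$ in $[v_i,u_j]$ is $\delta_{ij}$. Denote the PBW
monomials by $u^a$ and $v^a$, and their number of factors by $|a|$. By the PBW
theorem, $V$ is free over $\CC[K]$ on the $u^a$, and $V'$ is free on the maps
$\varphi_a$ defined by $\varphi_a(v^b)=\delta_{ab}$. The elements $u^a$ and
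$\varphi_a$ have the same weight and degree.

\begin{lem}\label{basis}
The elements $K^j\varphi_a$ with $0\leq j<|a|$ form a basis of $C$ over $\CC$.
\end{lem}

\begin{proof}
Filter $\cU(\fhg)$ and $V$ by giving the elements of $\fg[t,t^{-1}]$ length $1$
and $K$ length $2$. Only the central term of the bracket survives in the
associated graded algebra, so $v_i$ acts on $\operatorname{gr}V$ as
$K\,\partial/\partial u_i$. Therefore the polynomial $\pi(v^bu^a)$ has degree at
most $\frac12(|a|+|b|)$, with equality exactly when $a=b$.

Assign to $K^j\varphi_b$ the height $2j-|b|$. Since
$S(u^a)=\sum_b\pi(v^bu^a)\varphi_b$, we get
$$S(K^ju^a)=c_aK^{j+|a|}\varphi_a+(\text{terms of smaller height}),
\qquad c_a\neq0.$$
In each degree there are finitely many monomials below a given height. So
replacing every $K^{j+|a|}\varphi_a$ by $S(K^ju^a)$ turns the monomial basis of
$V'$ into another basis. The remaining monomials give a basis of $C$.
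\end{proof}

In particular, $C$ is finite-dimensional in each degree and is zero in degree
zero. Each $u^a$ is counted $|a|$ times in $\sch C$. Replacing $e^\gamma x^m$ by
$ye^\gamma x^m$ in the product $P$ and differentiating at $y=1$, we obtain
\begin{equation}\label{chC}
\sch C=P\,\Psi,\qquad
\Psi:=\sum_{r,m\geq1}\ \sum_{\gamma\in\Delta\cup\{0\}}
\sgn(\gamma)\dim\fg_\gamma\;e^{r\gamma}x^{rm}.
\end{equation}

\subsection{Irreducibility criterion}
Write $C=\bigoplus_{k\in\CC}C^k$, where the submodule $C^k$ is the generalized
$k$-eigenspace of $K$.

\begin{lem}\label{Ck}
One has $C^k\in\cO_k$, and $V^k$ is irreducible if and only if $C^k=0$.
\end{lem}

\begin{proof}
The operator $\Omega$ kills the generator of $V$, hence it kills $V$ and $S(V)$.
As $V'$ is free over $\CC[K]$ and $C$ is torsion, $\Omega$ kills $V'$. Thus
$C^k\in\cO_k$.

Consider the specialization $S_k:V^k\to V'/(K-k)V'$. Its source and target have
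the same finite dimension in each degree, and its cokernel is $C/(K-k)C$. So
$S_k$ is injective if and only if $C^k=0$. The kernel of $S_k$ is a proper
submodule. If it is zero, then for any non-zero $w\in V^k$ some homogeneous
element of $\cU(\fhg_+)$ sends the top-degree component of $w$ to $1$. This
element kills the other components, so $w$ generates $V^k$.
\end{proof}

For $n\geq1$ and $\nu$ not on the sphere, (\ref{sphere}) shows that the
coefficient of $e^\nu x^n$ in $D\Psi$ is
\begin{equation}\label{A}
A(\nu,n):=\sum_{r\mid n}\ \sum_{\gamma\in\Delta}\sgn(\gamma)\,d(\nu-r\gamma).
\end{equation}

\begin{prop}\label{crit}
Let $\kappa\neq0$.
\begin{enumerate}
\item[(i)] $V^k$ is reducible if and only if $A(\nu,n)\neq0$ for some
$(\nu,n)\in X_k$ with $n\geq1$.
\item[(ii)] Let $V^k$ be reducible, let $n\geq1$ be the lowest degree in $C^k$,
and let $E$ be the finite-dimensional $\fg$-module formed by this degree. If
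$\lambda$ is a maximal weight of $E$, then
$(\lambda+2\rho|\lambda)=2\kappa n$ and $A(\lambda+\rho,n)\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
By (\ref{chC}),
$$D\Psi=\sum_{k\in\CC}D\,P^{-1}\sch C^k .$$
By Lemma~\ref{cas}, the $k$-th summand is supported on the part $n\geq1$ of
$X_k$. These parts are disjoint for different $k$. Hence the $k$-th summand
consists of exactly those terms of $D\Psi$ which lie on $X_k$. It vanishes if and
only if $C^k=0$, which gives (i). Its lowest-degree part is $D\sch E$, in which
$e^{\lambda+\rho}x^n$ has coefficient $\pm\dim E_\lambda$. This gives (ii).
\end{proof}

From now on $\kappa\neq0$. We write $[r\mid n]$ for $1$ if $r$ divides $n$ and
for $0$ otherwise.

\section{Lie algebra case}\label{secLie}

We prove Theorem~\ref{thmLie}. Here
$D=\prod_{\gamma\in\Delta^+}(e^{\gamma/2}-e^{-\gamma/2})$ is a finite sum,
$d(\rho)=1$, and $d(s_\gamma\xi)=-d(\xi)$ for every root $\gamma$. Take for
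$\alpha$ a short simple root.

\subsection{}\label{pos}
If $V^k$ is reducible, then the weight $\lambda$ of Proposition~\ref{crit}(ii) is
dominant integral. So $2k_\alpha n=(\lambda+2\rho|\lambda)/(\alpha|\alpha)$ lies
in $\QQ_{\geq0}$. We may therefore assume that $2k_\alpha=p/q$ with coprime
positive integers $p,q$. We must show that $V^k$ is irreducible exactly when
$p=1$.

\subsection{}\label{p1}
Let $p=1$ and $(\nu,n)\in X_k$, $n\geq1$. Fix a root $\gamma$. Since $\alpha$ is
short, $2k_\gamma=1/m$ for a positive integer $m$. Suppose that
$d(\nu-r\gamma)\neq0$ for an integer $r\geq1$. Then the number $r'$
of~\ref{chord} is an integer, and (\ref{power}) reads
$$n=m\,r\,r'.$$
Thus $r$ and $r'$ are both positive divisors of $n$. Since
$d(\nu-r'\gamma)=-d(\nu-r\gamma)$, their terms in (\ref{A}) cancel. Hence
$A(\nu,n)=0$, and $V^k$ is irreducible.

\subsection{}\label{p2}
Let $p\geq2$. Take a large integer $N\equiv-1\pmod p$ and set
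$$\nu:=\rho+N\alpha,\qquad n:=qN(N+1)/p.$$
Since $\langle\rho,\alpha^\vee\rangle=1$, formula (\ref{power}) gives
$(\nu,n)\in X_k$. If $d(\nu-r\gamma)\neq0$ with $r\geq1$, then $r\gamma-N\alpha$
belongs to a finite set independent of $N$. For large $N$ this forces
$\gamma=\alpha$, and then $r\in\{N,N+1\}$ by~\ref{chord}. Therefore
$$A(\nu,n)=[N\mid n]-[N+1\mid n].$$
Now $n/N=q(N+1)/p$ is an integer, while $n/(N+1)=qN/p$ is not. So $A(\nu,n)=1$,
and $V^k$ is reducible.\qed

\section{The case $\osp(1,2l)$}

We prove Theorem~\ref{thmosp}. The odd roots are $\pm\eps_i$, and the even roots
are $\pm2\eps_i$ and $\pm\eps_i\pm\eps_j$ ($i<j$). For the standard choice of
$\Delta^+$ we have $\rho=\sum_i(l-i+\frac12)\eps_i$ and
$$D=\prod_{\gamma=\eps_i\pm\eps_j,\ i<j}(e^{\gamma/2}-e^{-\gamma/2})\
\prod_i(e^{\eps_i/2}+e^{-\eps_i/2}).$$
Let $\xi\in\supp D$. For $\gamma=\pm\eps_i\pm\eps_j$ the number
$\langle\xi,\gamma^\vee\rangle$ is an integer and $d(s_\gamma\xi)=-d(\xi)$. For an
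odd root $\alpha$ the number $\langle\xi,\alpha^\vee\rangle$ is odd and
$d(s_\alpha\xi)=d(\xi)$.

The roots $\alpha$ and $2\alpha$ together contribute
$\sum_{r\geq1}c(r)\,d(\nu-r\alpha)$ to (\ref{A}), where
$$c(r):=\begin{cases}-[r\mid n],& r\text{ odd},\\
[\tfrac r2\mid n]-[r\mid n],& r\text{ even}.\end{cases}$$
For even $r$ this is $1$ if $2n/r$ is an odd integer, and $0$ otherwise.
As in~\ref{pos}, we may assume that $2k_\alpha=p/q>0$ in lowest terms. We must
show that $V^k$ is irreducible exactly when $p=2$.

\subsection{}
Let $p=2$, so that $q$ is odd, and let $(\nu,n)\in X_k$, $n\geq1$. For
$\gamma=\pm\eps_i\pm\eps_j$ we have $2k_\gamma=1/q$, and the terms of (\ref{A})
cancel as in~\ref{p1}. For an odd root, (\ref{power}) reads $2n=qrr'$, where
$r,r'$ are positive integers of opposite parity. Hence $c$ equals $-1$ on the odd
one and $1$ on the even one. These terms cancel too, and $V^k$ is irreducible.

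\subsection{}
Let $p\neq2$ and $\alpha=\eps_l$. Take a large $N\equiv-1\pmod{2p}$ and define
$\nu,n$ as in~\ref{p2}. The argument given there shows that
$A(\nu,n)=c(N)+c(N+1)$. As $N$ is odd and divides $n$, we have $c(N)=-1$. The
number $2n/(N+1)=2qN/p$ is even for $p=1$ and is not an integer for $p>2$, so
$c(N+1)=0$. Thus $V^k$ is reducible.\qed

\section{Lie superalgebras of non-zero defect}

We prove Theorem~\ref{thmdef}. The following properties are read off from the
list of root systems in \cite[2.5.4]{Kadv}. Even roots are non-isotropic. If
$\alpha$ is a non-isotropic odd root, then $2\alpha$ is an even root; apart from
this, proportional roots differ by a sign. The isotropic roots span $\QQ\Delta$.

Neither $V^k$ nor $C^k$ depends on $\Delta^+$, so we may choose $\Delta^+$ freely.

\subsection{Reducibility}
Suppose that $k_\alpha\in\QQ_{>0}$ for an even root $\alpha$. If $\alpha/2$ is a
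root, replace $\alpha$ by $\alpha/2$. Write $2k_\alpha=p/q$ with positive
integers $p,q$, and put $z(\mu):=\langle\mu,\alpha^\vee\rangle$. Then
$z(Q)\subset\ZZ$, and $z(Q)\subset2\ZZ$ if $\alpha$ is odd. Choose $\Delta^+$ so
that $z\geq0$ on it. Then
\begin{equation}\label{top}
z(\xi)\leq z(\rho)\quad\text{for }\xi\in\supp D.
\end{equation}

The involution $\gamma\mapsto-s_\alpha\gamma$ pairs off the terms of
$2z(\rho)=\sum_{z(\gamma)>0}\sgn(\gamma)z(\gamma)$, except for the multiples of
$\alpha$, which contribute $2$. Hence $z(\rho)\in1+z(Q)$. So on $\supp D$ the
values of $z$ are integers, and they are odd if $\alpha$ is odd.

The cancellation in~\ref{p1} came from the symmetry of $\supp D$. An isotropic
root destroys this symmetry.

\begin{lem}\label{asym}
There exists $\xi\in\supp D$ with $s_\alpha\xi\notin\supp D$.
\end{lem}

\begin{proof}
Otherwise $z$ is bounded on $\supp D$, by (\ref{top}). Then it is also bounded on
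the support of
$$D\prod_{\gamma\in\Delta_1^+,\ z(\gamma)=0}(1-e^{-\gamma})
=e^\rho\prod_{\gamma\in\Delta_0^+}(1-e^{-\gamma})
\prod_{\gamma\in\Delta_1^+,\ z(\gamma)>0}(1-e^{-\gamma})^{-1}.$$
This series has finitely many terms for each value of $z$, so it is a finite sum.
Since the isotropic roots span $\QQ\Delta$, there is an isotropic root $\beta$
with $z(\beta)>0$. It follows that $1-e^{-\beta}$ divides
$\prod_{\gamma\in\Delta_0^+}(1-e^{-\gamma})$ in the group ring of $Q$. This is
impossible, because no even root is proportional to $\beta$.
\end{proof}

\begin{lem}\label{oneline}
Fix $\xi\in\supp D$. If $N$ is large and $\xi+N\alpha-r\gamma\in\supp D$ with
$r\geq1$, $\gamma\in\Delta$, then $\gamma$ is a positive multiple of $\alpha$.
\end{lem}

\begin{proof}
Suppose that a root $\gamma$ occurs for arbitrarily large $N$. By (\ref{top}),
$rz(\gamma)\geq2N+z(\xi)-z(\rho)$. So $z(\gamma)>0$, $r\to\infty$, and $y:=N/r$
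satisfies $y\leq\frac12z(\gamma)+o(1)$. By (\ref{sphere}),
$$2(\xi|N\alpha-r\gamma)+(N\alpha-r\gamma|N\alpha-r\gamma)=0.$$
Dividing by $Nr(\alpha|\alpha)$, we get
$$y+b/y=z(\gamma)+o(1),\qquad\text{where }b:=(\gamma|\gamma)/(\alpha|\alpha).$$
The bound on $y$ excludes $b=0$. So $\alpha$ and $\gamma$ are non-isotropic and
not orthogonal. They are therefore proportional to roots of the same simple ideal
of the even part of $\fg$. If they were not proportional to each other, the
Cauchy--Schwarz inequality would give $4b>z(\gamma)^2$. Then
$y+b/y\geq2\sqrt b>z(\gamma)$, a contradiction.
\end{proof}

Take $\xi$ as in Lemma~\ref{asym} and a large $N\equiv-z(\xi)\pmod{2p}$. Set
$$\nu:=\xi+N\alpha,\qquad n:=qN(N+z(\xi))/p.$$
Then $N$ divides $n$, and $(\nu,n)\in X_k$ by (\ref{power}). The line
$\nu-\CC\alpha$ meets $\supp D$ only in $\xi$. By Lemma~\ref{oneline}, a non-zero
term of (\ref{A}) therefore has $r\gamma=N\alpha$. If $2\alpha$ is a root, then
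$N$ is odd, so in all cases $(r,\gamma)=(N,\alpha)$. Hence
$A(\nu,n)=\pm d(\xi)\neq0$, and $V^k$ is reducible.

\subsection{The converse}
Let $V^k$ be reducible, and take $E,n,\lambda$ as in Proposition~\ref{crit}(ii).
Since $A(\lambda+\rho,n)\neq0$, we have $\lambda+\rho=\xi+r\gamma$ for some
$\xi\in\supp D$, $\gamma\in\Delta$, $r\geq1$. By (\ref{sphere}),
\begin{equation}\label{kap}
2\kappa n=(\lambda+2\rho|\lambda)=2r(\xi|\gamma)+r^2(\gamma|\gamma).
\end{equation}
Moreover, $\xi\leq\rho$. So for a linear function $z$ which is non-negative on
$\Delta^+$,
\begin{equation}\label{zpos}
z(\lambda)>0\ \Longrightarrow\ z(\gamma)>0.
\end{equation}

Unless $\fg=D(2,1,a)$ with $a\notin\QQ$, we can scale the form to be rational on
$Q$, and then $\kappa\in\QQ$ by (\ref{kap}). This suffices when the square lengths
of even roots take both signs. Two cases remain.

\subsubsection{Case $\fsl(l,1)$, $\osp(2,2l)$}
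Scale the form so that even roots have positive rational square length. We must
show that $\kappa\geq0$. There is a linear function $z$ whose kernel in
$\QQ\Delta$ is $\QQ\Delta_0$ and which equals $\pm1$ on the odd roots; these are
all isotropic. Changing the sign of $z$ if necessary, we may assume that $E$ has a
weight with $z\geq0$. Choose $\Delta^+$ with $z=1$ on $\Delta_1^+$, and choose
$\lambda$ with $z(\lambda)\geq0$. The set $\Delta_1^+$ is stable under the Weyl
group $W$, so its sum is orthogonal to $\Delta_0$.

If $z(\lambda)=0$, then $\lambda$ is a dominant weight in $\QQ\Delta_0$. Hence
$(\lambda+2\rho|\lambda)\geq0$.

If $z(\lambda)>0$, then $\gamma\in\Delta_1^+$ by (\ref{zpos}), and
$\kappa n=r(\xi|\gamma)$. Let $\beta$ be the odd simple root. The negative odd
root spaces form the standard module of $\fsl(l)$ or $\fsp(2l)$, or its dual, with
highest weight $-\beta$. The symmetric powers of this module are irreducible, so
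Weyl's character formula gives
$$D=\sum_{m\geq0}\ \sum_{w\in W}\det(w)\,e^{w(\rho-m\beta)}.$$
Thus $(\xi|\gamma)=(\rho-m\beta|w^{-1}\gamma)$ for some $m,w$, and
$w^{-1}\gamma\in\Delta^+$. Every simple root $\alpha$ satisfies
$(\rho|\alpha)=\frac12(\alpha|\alpha)\geq0$ and $(\beta|\alpha)\leq0$. Therefore
$(\xi|\gamma)\geq0$.

\subsubsection{Case $D(2,1,a)$, $a\notin\QQ$}
The roots are $\pm2\eps_j$ and $\pm\eps_1\pm\eps_2\pm\eps_3$. The $\eps_j$ are
orthogonal, and the only rational linear relation between the numbers
$\sigma_j:=(\eps_j|\eps_j)$ is $\sigma_1+\sigma_2+\sigma_3=0$. We must show that
$\kappa$ lies in $T:=\bigcup_j\QQ_{>0}\sigma_j$.

Fix $i$ and let $z$ be the $\eps_i$-coordinate. Let $\Delta^+$ consist of the
$2\eps_j$ and the odd roots with $z=1$. Then $\rho=\eps_1+\eps_2+\eps_3-2\eps_i$
and $(\rho|\rho)=0$. By (\ref{sphere}), the three integer coordinates of $\xi$ have
equal squares. Also $z(\xi)\leq-1$. So $\xi=-m\gamma'$ with $m\geq1$ and
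$\gamma'\in\Delta_1^+$.

Since $\kappa\neq0$, the simple superalgebra $\fg$ acts non-trivially on $E$. Hence
so does the $\fsl(2)$ with root $2\eps_i$, and we can choose $\lambda$ with
$z(\lambda)>0$. By (\ref{zpos}), $\gamma=2\eps_i$ or $\gamma\in\Delta_1^+$. In the
first case (\ref{kap}) gives $\kappa\in\QQ\sigma_i$. In the second case
$\kappa n=-rm(\gamma'|\gamma)$, and $(\gamma'|\gamma)$ is $0$, $2\sigma_i$, or
$-2\sigma_j$ with $j\neq i$. Thus $\kappa\in\QQ\sigma_i\cup T$ for every $i$. As
$\QQ\sigma_1\cap\QQ\sigma_2=0$, we conclude that $\kappa\in T$.

\subsection{Case $\fgl(l,l)$}\label{gl}
Take the supertrace form. It remains to check that $V^k(\fgl(l,l))$ and
$V^k(\psl(l,l))$ are reducible for the same $k$. Let $I$ be the identity matrix.
For $k=0$ both are reducible, the first because $(It^{-1})1$ is killed by
$\fg[t]$.

Let $k\neq0$, and choose a diagonal matrix $J$ with $\str J=1$, $\str J^2=0$. The
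elements $It^m$, $Jt^m$ ($m\neq0$) and $K$ span a Heisenberg algebra. Let $H$ be
the space of vectors killed by $It^m$ and $Jt^m$ for all $m>0$. By
\cite[Lemma~9.13]{Kbook},
$$V^k(\fgl(l,l))=\CC[It^{-m},Jt^{-m}:m>0]\otimes H,$$
and every non-zero graded submodule meets $H$ non-trivially. The common kernel of
the $It^m$, $m>0$, is $\CC[It^{-m}:m>0]\otimes H$. By the PBW theorem it is also
$V^k(\fsl(l,l))$. Hence the projection $V^k(\fsl(l,l))\to V^k(\psl(l,l))$ is
bijective on $H$.

For $w\in H$ we have $\cU(\fhg_+)w=\cU(t\,\fsl(l,l)[t])w$. So
$\pi(\cU(\fhg_+)w)=0$ if and only if the same holds for the image of $w$. Thus the
maps $S_k$ for the two algebras are injective for the same $k$. As in
Lemma~\ref{Ck}, injectivity of $S_k$ is equivalent to irreducibility.\qed

\begin{thebibliography}{Jan}

\bibitem[G]{G} M.~Gorelik, \emph{Shapovalov determinants of $Q$-type Lie
superalgebras}, arXiv:math/0511623.

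\bibitem[GK]{GK} M.~Gorelik, V.~Kac, \emph{On simplicity of vacuum modules},
Adv. Math. \textbf{211} (2007), 621--677; arXiv:math-ph/0606002.

\bibitem[HR]{HR} C.~Hoyt, S.~Reif, \emph{Simplicity of vacuum modules over affine
Lie superalgebras}, J. Algebra \textbf{321} (2009); arXiv:0806.2605.

\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Kontravariante Formen auf induzierten
Darstellungen halbeinfacher Lie-Algebren}, Math. Ann. \textbf{226} (1977), 53--65.

\bibitem[JS]{JS} C.~Jiang, J.~Song, \emph{On singular vectors and associated Weyl
elements for simply-laced universal affine vertex operator algebras},
arXiv:2510.04445.

\bibitem[JW]{JW} C.~Jiang, T.~Wu, \emph{On minimal singular vectors of
$V^\kappa(\fg)$ for types $B$ and $C$}, arXiv:2611.07917.

\bibitem[K1]{Kadv} V.~G.~Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26}
(1977), 8--96.

\bibitem[K2]{Kbook} V.~G.~Kac, \emph{Infinite-dimensional Lie algebras}, 3rd ed.,
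Cambridge University Press, 1990.

\bibitem[K3]{Kv} V.~G.~Kac, \emph{Vertex algebras for beginners}, 2nd ed.,
Amer. Math. Soc., 1998.

\bibitem[KK]{KK} V.~G.~Kac, D.~A.~Kazhdan, \emph{Structure of representations with
highest weight of infinite-dimensional Lie algebras}, Adv. Math. \textbf{34}
(1979), 97--108.

\bibitem[Sh]{Sh} N.~N.~Shapovalov, \emph{On a bilinear form on the universal
enveloping algebra of a complex semisimple Lie algebra}, Funct. Anal. Appl.
\textbf{6} (1972), 307--312.

\end{thebibliography}

\end{document}
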